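\documentclass[amsmath,amssymb,onecolumn]{revtex4}

\begin{document}

\title{Determining the distribution and the exact tail of global first-passage time\\ on Vicsek fractals, with bounds for general trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean time that a random walker needs to travel between two uniformly
chosen nodes of a Vicsek fractal is known in closed form. In this paper we
study the distribution of this global first-passage time (GFPT). For every
functionality $f\ge2$ we obtain the limit law of the rescaled GFPT and
determine its tail exactly. The tail is the product of an exponential, a power
law with exponent $\gamma=\ln[(f+1)/(f-1)]/\ln3$, and an explicit log-periodic
function, which is nonconstant precisely when $f\ge3$. We then extend the
known bounds on the mean GFPT of general trees to the whole distribution. On
any tree with $N$ nodes and at any time, the survival probability is at least
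$1-2/N$ times that of the star, and it exceeds that of the linear chain by at
most $O(N^{-1/3})$. These bounds come from two exact inequalities, valid at all
times, whose time integrals are the known bounds on the mean.
\end{abstract}

\maketitle

\section{Introduction}

Regular fractals are among the few inhomogeneous media on which transport
problems can be solved exactly. The Vicsek fractals~\cite{Vi83} are a standard
example. They model hyperbranched polymers, and their Laplacian spectra follow
from the iteration of a cubic polynomial~\cite{JaWu92,Bl04}.

The efficiency of a random search in such a medium is measured by the
first-passage time (FPT) from a source to a target. When neither position is
known, the natural variable is the FPT between a uniformly chosen ordered pair
of distinct nodes. We call it the global first-passage time (GFPT), denote it
by $T$, and write $S(t)=\Pr(T>t)$ for the survival probability. On fractals
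the fluctuations of an FPT are typically as large as its
mean~\cite{HaRo08,Be10}, so the mean does not tell how likely a long search is.

Zhang \emph{et al.}~\cite{Zh10} computed the mean $\langle T\rangle$ on the
Vicsek fractals from the Laplacian eigenvalues. They also showed, using the
bounds of Ref.~\cite{En76}, that every tree with $N$ nodes satisfies
\begin{equation}\label{old}
\frac{2(N-1)^2}{N}\le\langle T\rangle\le\frac{N^2-1}{3},
\end{equation}
with equality for the star and the linear chain, respectively. Later work
treated other treelike fractals~\cite{Li10}, arbitrary seeds~\cite{Ma20}, the
dependence on the target position~\cite{LiZh13,Pe14}, and further extremal
problems for trees~\cite{GeWa17,Ze21}. All of these concern mean times. Beyond
the mean, generating functions are known for fixed targets on several
fractals~\cite{HaRo08}, and there is an approximate scaling theory for a given
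source and target~\cite{Be10}. Log-periodic corrections have been found in the
dependence of the mean FPT on distance~\cite{Ak12}. For diffusion on metric
graphs with a fixed absorbing set, Ref.~\cite{BiTa25} compares the survival
probability with that of an interval at small and at large times.

In this paper we keep the discrete random walk and the uniform averaging of
Ref.~\cite{Zh10}, and pass from the mean to the distribution. We first find the
limit law of the GFPT on the Vicsek fractals, Eq.~(\ref{law}), and its exact
tail, Eq.~(\ref{tail}). The tail contains a new exponent, the codimension of
the set of slowest targets. We then bound $S(t)$ for all trees and all times,
in Eqs.~(\ref{lower}) and~(\ref{upper}). The exact inequalities behind these
bounds, Eqs.~(\ref{range}) and~(\ref{cable}), contain the two halves of
Eq.~(\ref{old}).

\section{Construction of the Vicsek fractals}

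Fix $f\ge2$ and let $V_0$ be a single node. To obtain $V_{g+1}$, replace every
node $v$ of $V_g$ by a star with a \emph{hub} and $f$ peripheral nodes. Replace
every edge $uv$ by an edge between a peripheral node of each of the two stars,
using different peripheral nodes for different edges. We call these peripheral
nodes \emph{links}, and the unused ones \emph{free leaves}. By induction,
$V_{g+1}$ consists of $f+1$ copies of $V_g$ joined at their corners, so this is
the family studied in Ref.~\cite{Zh10}. It has $N_g=(f+1)^g$ nodes. We put
$b=3(f+1)$.

Let $d_g$ be the distance in $V_g$ and $o_g$ the central node. We measure how
far a node is from being outermost by
$\delta_g(v)=(3^g-1)/2-d_g(o_g,v)\ge0$. Distances between hubs are tripled at
each step. Hence, on the star that replaces $v$,
\begin{equation}\label{deltarec}
\delta_{g+1}=\begin{cases}
3\delta_g(v)&\text{at a free leaf},\\
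3\delta_g(v)+1&\text{at the hub},\\
2\delta_g(v)+\delta_g(u)+1&\text{at the link facing }u.
\end{cases}
\end{equation}

To describe the infinite fractal, let $\Omega$ be the compact space of
sequences $y=(y_0,y_1,\dots)$ in which $y_{g+1}$ belongs to the star replacing
$y_g$. Let $\mu$ be the probability measure under which each of these choices
is uniform. Fixing $y_k$ defines a \emph{cell} of level $k$, of measure
$(f+1)^{-k}$. Since $|d_{g+1}(x_{g+1},y_{g+1})-3d_g(x_g,y_g)|\le2$, the limit
$d(x,y)=\lim3^{-g}d_g(x_g,y_g)\le1$ exists, and
\begin{equation}\label{dist}
|d(x,y)-3^{-g}d_g(x_g,y_g)|\le3^{-g}.
\end{equation}

By Eq.~(\ref{deltarec}),
$\delta(y)=\lim3^{-g}\delta_g(y_g)=\sum_{j\ge1}a_j3^{-j}$ with digits
$a_j\in\{0,1,2\}$. The first digit is $0$ with probability $f/(f+1)$ and $1$
otherwise. In a noncentral star the hub gives the digit $1$, the link facing
the center gives $2$, and the other $f-1$ nodes give $0$. Thus, given $a_1=0$,
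the later digits are independent, with
\begin{equation}\label{digits}
\Pr(a_j=0)=\frac{f-1}{f+1},\qquad \Pr(a_j=1)=\Pr(a_j=2)=\frac1{f+1}.
\end{equation}

We call $y$ a \emph{tip} if $\delta(y)=0$. Then $y_g$ is a free leaf for every
$g\ge1$. Automorphisms of $V_g$ lift to $V_{g+1}$, and the free leaves of a
star can be permuted at will. Therefore any two tips are related by a
bijection of $\Omega$ that preserves $d$ and $\mu$.

\section{Distribution of GFPT in the Vicsek fractals}

At each step the walker moves to a uniformly chosen neighbor. We begin by
expressing the law of $T$ through Green's functions. On a tree with distance
$d$, Laplacian $L$ and degree matrix $D$, put
\begin{equation}\label{kernel}
K_y(x,x')=\tfrac12\,[d(x,y)+d(x',y)-d(x,x')].
\end{equation}
This is the common length of the paths from $x$ and $x'$ to $y$. Away from $y$
it is the inverse of $L$ with row and column $y$ deleted. Let $T_{xy}$ be the
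FPT from $x$ to $y$. The function $h(x)=\langle(1+s)^{-T_{xy}}\rangle$ solves
$(L+sD)h=0$ off $y$, with $h(y)=1$, so $h=(1+sK_yD)^{-1}\mathbf1$. Expansion in
$s$ gives Kac's moment formula~\cite{FiPi99},
\begin{equation}\label{kac}
\langle T_{xy}(T_{xy}+1)\cdots(T_{xy}+k-1)\rangle=k!\,[(K_yD)^k\mathbf1](x).
\end{equation}

From now on in this section, $K_y$ denotes the operator on $L^2(\mu)$ with
kernel~(\ref{kernel}) on $\Omega$, and $K_{y,g}$ is its analogue with $d$
replaced by $3^{-g}d_g$. Both are compact and positive semidefinite, with
kernels between $0$ and $1$. By Eq.~(\ref{dist}), $K_{y,g}\to K_y$ uniformly.
The nodes of $V_g$ in a given cell form a subtree with at most $f$ outgoing
edges, so the degree measure divided by $N_g$ converges weakly to $2\mu$.
Averaging Eq.~(\ref{kac}) over source and target therefore gives
\begin{equation}
\lim_{g\to\infty}\frac{\langle T^k\rangle}{b^{gk}}
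=k!\int(\mathbf1,(2K_y)^k\mathbf1)\,\mu(dy),
\end{equation}
where $(\cdot,\cdot)$ is the scalar product of $L^2(\mu)$. These numbers are at
most $2^kk!$, so they determine a unique law. By the spectral theorem, $T/b^g$
converges in distribution and with all moments to the variable $\Theta_f$
defined by
\begin{equation}\label{law}
\Pr(\Theta_f>\tau)=\int\big(\mathbf1,e^{-\tau/(2K_y)}\mathbf1\big)\,\mu(dy),
\end{equation}
with the convention $e^{-\tau/0}=0$. Such a limit is expected from the general
theory of walks on trees~\cite{At17}. Its mean is the amplitude
$f(3f-2)/[(f+1)(3f+2)]$ found in Ref.~\cite{Zh10}.

Let $\kappa(y)$ be the largest eigenvalue of $K_y$. A target at $y$ has the
decay rate $\lambda(y)=1/[2\kappa(y)]$. All tips have the same rate, which we
call $\lambda$. To find the tail of Eq.~(\ref{law}) we will show that the tips
are the slowest targets, compute $\lambda$, and expand $\lambda(y)$ near the
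tips.

For the first two tasks we apply the decimation of Refs.~\cite{JaWu92,Bl04} to
the diagonal of the resolvent $G_j(s)=(s+L_j)^{-1}$, where $L_j$ is the
Laplacian of $V_j$. Put
\begin{equation}
\alpha=(s+1)(s+3),\qquad P(s)=s(s+3)(s+f+1),
\end{equation}
and eliminate the peripheral nodes from $s+L_{j+1}$. A free leaf adds
$-1/(s+1)$ to the diagonal entry of its hub. A pair of adjacent links adds
$-(s+2)/\alpha$ to the diagonal entries of their hubs, and $-1/\alpha$ to the
entry between them. The Schur complement on the hubs is thus
$[P(s)+L_j]/\alpha$. With $G=G_j(P(s))$, block inversion shows that the
diagonal entries of $G_{j+1}(s)$ on the star replacing $v$ are
\begin{equation}\label{Grec}
\begin{array}{ll}
[1+(s+3)G_{vv}]/(s+1)&\text{at a free leaf},\\[2pt]
\alpha\,G_{vv}&\text{at the hub},\\[2pt]
{}[s+2+(s+2)^2G_{vv}+2(s+2)G_{uv}+G_{uu}]/\alpha\quad&\text{at the link facing }u.
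\end{array}
\end{equation}
In particular, the common diagonal entry $M_j$ at the nodes with $\delta_j=0$
obeys
\begin{equation}\label{Mrec}
M_{j+1}(s)=\frac{1+(s+3)M_j(P(s))}{s+1},\qquad M_0(s)=\frac1s.
\end{equation}

Let $\omega_j$ be the smallest nonzero eigenvalue of $L_j$, so that
$\omega_1=1$. For $-1<s<0$, the matrix $s+L_{j+1}$ is singular exactly when
$P(s)+L_j$ is. Moreover, $P(s)\le4s$ on $[-1,0]$. By induction,
$\omega_{j+1}<1$ and $P$ maps $(-\omega_{j+1},0)$ into $(-\omega_j,0)$ for
$j\ge1$. We claim that, for $g\ge1$,
\begin{equation}\label{deficit}
M_g(s)-G_g(s)_{vv}\ge\delta_g(v)/6\qquad\text{whenever }-\omega_g<s<0.
\end{equation}

To prove this, set $s_g=s$ and $s_{j-1}=P(s_j)$, so that $|s_j|<4^{1-j}$ for
$j\ge1$. Write $\Delta_j(v)=M_j(s_j)-G_j(s_j)_{vv}$, and consider the step from
$j$ to $j+1$, with $s$ now standing for $s_{j+1}\in(-1,0)$. The matrix
$G=G_j(s_j)$ is positive definite on vectors of zero sum, and its eigenvalue on
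constants is $1/P(s)<0$. Hence $2G_{uv}\le G_{uu}+G_{vv}$ and
$M_j\ge1/P(s)$. Subtracting Eq.~(\ref{Grec}) from Eq.~(\ref{Mrec}), we find
\begin{align}
\Delta_{j+1}(\text{leaf})&=\frac{s+3}{s+1}\,\Delta_j(v),\nonumber\\
\Delta_{j+1}(\text{hub})&=\alpha\Delta_j(v)+\frac{1-s(s+2)(s+3)M_j}{s+1}
\ge\alpha\Delta_j(v)+\frac{f-1}{(s+1)(s+f+1)},\\
\Delta_{j+1}(\text{link})&\ge\frac{(s+2)\Delta_j(v)+\Delta_j(u)}{s+1}+\frac1\alpha.\nonumber
\end{align}
If $\Delta_j\ge0$, these are at least $3\Delta_j(v)$,
$\alpha\Delta_j(v)+\frac13$ and $2\Delta_j(v)+\Delta_j(u)+\frac13$,
respectively. Comparison with Eq.~(\ref{deltarec}) gives
$\Delta_j\ge c_j\delta_j$, where $c_1=1/3$ and
$c_{j+1}=c_j\alpha(s_{j+1})/3$. Since $1\ge\alpha(s)/3\ge1-4|s|/3$ and
$\sum_{j\ge2}|s_j|\le1/3$, we have $c_j\ge5/27>1/6$. This proves
Eq.~(\ref{deficit}).

We now translate Eq.~(\ref{deficit}) into a bound on $\lambda(y)$. Column $y$
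of $G_g(s)$, divided by its diagonal entry, solves $(s+L_g)h=0$ off $y$ with
$h(y)=1$. Every column of $G_g(s)$ sums to $1/s$. After rescaling, this gives
\begin{equation}\label{W}
\big(\mathbf1,(1-\sigma K_{y,g})^{-1}\mathbf1\big)
=-\frac{3^g}{\sigma\,G_g(-\sigma/b^g)_{y_gy_g}}.
\end{equation}
Fix $0<\sigma<2\lambda$ and take $g$ large. Then $\sigma/b^g$ lies below the
spectrum of $L_g$ with a tip deleted, and hence below $\omega_g$ by
interlacing. Equation~(\ref{W}) for a tip shows that $M_g<0$ on
$[-\sigma/b^g,0)$. By Eq.~(\ref{deficit}), every diagonal entry of $G_g$ is
negative there. By Cramer's rule, $L_g$ with $y_g$ deleted has no eigenvalue in
$(0,\sigma/b^g]$. In other words, the largest eigenvalue $\kappa_g$ of
$K_{y,g}$ satisfies $\sigma\kappa_g<1$.

The corresponding normalized eigenfunction $\psi$ can be taken nonnegative, so
$\kappa_g=(\psi,K_{y,g}\psi)\le(\mathbf1,\psi)^2$. Keeping only this eigenvalue
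in Eq.~(\ref{W}), and using Eq.~(\ref{deficit}), we obtain for
$\delta_g(y_g)>0$
\begin{equation}
\frac{\kappa_g}{1-\sigma\kappa_g}\le\frac{6\cdot3^g}{\sigma\,\delta_g(y_g)}.
\end{equation}
Letting $g\to\infty$ and then $\sigma\to2\lambda$ yields
\begin{equation}\label{global}
\lambda(y)\ge\lambda\,[1+\delta(y)/6]\qquad\text{for all }y\in\Omega.
\end{equation}
The tips are thus exactly the slowest targets.

We next compute $\lambda$. Let $\mathcal P(s)=\lim_{g}P^{\circ g}(s/b^g)$ be
the Poincar\'e function of $P$. It is the entire function with
$\mathcal P(bs)=P(\mathcal P(s))$, $\mathcal P(0)=0$ and
$\mathcal P'(0)=1$~\cite{De08}. Put $z_j=\mathcal P(-\sigma/b^j)$, which is
$O(b^{-j})$. Solving the linear recursion~(\ref{Mrec}) and letting $g\to\infty$
in Eq.~(\ref{W}), we get
$(\mathbf1,(1-\sigma K_y)^{-1}\mathbf1)=1/F(\sigma)$ for a tip $y$, where
\begin{equation}\label{F}
F(\sigma)=-\sigma\left[\prod_{j\ge1}\frac{z_j+3}{3(z_j+1)}\right]
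\left[\frac1{z_0}+\sum_{j\ge1}\frac1{z_j+3}\prod_{l=1}^{j-1}\frac{z_l+1}{z_l+3}\right].
\end{equation}
The identity holds for small $\sigma$ and extends by meromorphic continuation.

For a tip $y$, the kernel $K_y(x,x')$ is positive whenever $x$ and $x'$ both
lie outside some cell containing $y$. It is therefore positive almost
everywhere. By the Perron--Frobenius theorem its largest eigenvalue is simple,
with a positive normalized eigenfunction $\psi$. Put $A=(\mathbf1,\psi)^2>0$.
The first pole of $1/F$ and its residue give
\begin{equation}\label{const}
2\lambda=\min\{\sigma>0:F(\sigma)=0\},\qquad A=-\frac1{2\lambda F'(2\lambda)}.
\end{equation}

We turn to targets close to a tip. Suppose that the first nonzero digit of $y$
is $a_{k+1}$, with $k\ge1$, so that $3^{-k-1}\le\delta(y)\le3^{-k}$. Choose a
tip $y^*$ in the same cell $C$ of level $k$. Since $y_k$ is a leaf, $C$ is
joined to the rest of the fractal, including the center, through a single edge.
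Hence $d(x,y)-d(x,y^*)=-\delta(y)$ for $x\notin C$, and
\begin{equation}
K_y(x,x')=K_{y^*}(x,x')-\delta(y)\qquad\text{for }x,x'\notin C.
\end{equation}
For arbitrary $x,x'$ the two kernels differ by at most
$d(y,y^*)\le3^{-k}\le3\delta(y)$. Consequently
$K_y=K_{y^*}-\delta(y)(\mathbf1,\cdot)\mathbf1+J$, with
$\|J\|\le4\delta(y)\sqrt{2\mu(C)}=o(\delta(y))$.

First-order perturbation of a simple isolated eigenvalue~\cite{Ka66} now gives
$\kappa(y)=\kappa(y^*)-A\delta(y)+o(\delta(y))$, that is,
\begin{equation}\label{local}
\lambda(y)=\lambda+\beta\,\delta(y)+o(\delta(y)),\qquad\beta=2A\lambda^2.
\end{equation}
The weight of this eigenvalue in Eq.~(\ref{law}) tends to $A$, and the rest of
the spectrum stays a fixed distance below it. These statements are uniform in
$y$ as $\delta(y)\to0$, because all tips are equivalent.

It remains to average over the target. Put
\begin{equation}
q(x)=f-1+e^{-x}+e^{-2x},\qquad
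\mathcal L(x)=\prod_{j\ge1}\frac{q(x3^{-j})}{f+1}.
\end{equation}
By Eq.~(\ref{digits}),
$\int e^{-x\delta}d\mu=\frac f{f-1}\mathcal L(x)+O(e^{-x/3})$. As for the
Cantor distribution~\cite{GrPr96}, we complete the product and define
\begin{equation}\label{H}
\gamma=\frac{\ln[(f+1)/(f-1)]}{\ln3},\qquad
H(x)=x^\gamma\prod_{j\ge1}\frac{q(x3^{-j})}{f+1}\prod_{j\ge0}\frac{q(x3^{j})}{f-1}.
\end{equation}
The function $H$ is continuous and positive, it satisfies $H(3x)=H(x)$, and
$\mathcal L(x)=x^{-\gamma}H(x)[1+o(1)]$ as $x\to\infty$.

Given $\varepsilon>0$, choose $\eta>0$ so small that, for $\delta(y)<\eta$, the
rate $\lambda(y)-\lambda$ and the leading weight are within factors
$1\pm\varepsilon$ of $\beta\delta(y)$ and $A$. By Eq.~(\ref{global}), targets
with $\delta(y)\ge\eta$ contribute at most $e^{-\lambda(1+\eta/6)\tau}$ to
Eq.~(\ref{law}). The subleading eigenvalues of the other targets are also
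exponentially negligible relative to $e^{-\lambda\tau}$. Up to such terms,
$\Pr(\Theta_f>\tau)$ lies between the two values of
$(1\pm\varepsilon)Ae^{-\lambda\tau}\int e^{-(1\mp\varepsilon)\beta\tau\delta}d\mu$.
Since $\ln H$ is uniformly continuous in $\ln x$, we may let $\varepsilon\to0$.
We arrive at our first main result: for every $f\ge2$,
\begin{equation}\label{tail}
\lim_{g\to\infty}S(\tau b^g)=\Pr(\Theta_f>\tau)
=\frac{fA}{f-1}\,\frac{H(\beta\tau)}{(\beta\tau)^{\gamma}}\,e^{-\lambda\tau}\,[1+o(1)],
\qquad\tau\to\infty,
\end{equation}
with all constants given by Eqs.~(\ref{F}), (\ref{const}), (\ref{local})
and~(\ref{H}).

The oscillation in Eq.~(\ref{tail}) is present for every $f\ge3$. To see this,
let $Z=\sum_ja_j3^{-j}$ have independent digits with law~(\ref{digits}), so
that $\mathcal L$ is its Laplace transform. The laws of $3^nZ$, multiplied by
$3^{\gamma n}$, increase to a measure on $[0,\infty)$. This measure has Laplace
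transform $x^{-\gamma}H(x)$ and agrees with the law of $Z$ on $[0,1]$. If $H$
were constant, we would have $\Pr(Z\le z)=z^\gamma$. The digits $1$ and $2$ are
equally likely, so this would force
$(2/3)^\gamma-(1/3)^\gamma=1-(2/3)^\gamma$. For $f\ge3$ we have $0<\gamma<1$,
and strict concavity rules this out.

The case $f=2$ provides a check. Here $Z$ is uniform, $\gamma=1$, $H=1$ and
$F(\sigma)=\sqrt\sigma\cot\sqrt\sigma$. Equation~(\ref{tail}) becomes
$64\,e^{-\pi^2\tau/8}/(\pi^4\tau)$. This agrees with the leading mode for
diffusion on the unit interval,
$\int_0^1(16y/\pi^2)\,e^{-\pi^2\tau/(8y^2)}dy$.

For a fixed target, the long-time decay is purely exponential. The extra
factors in Eq.~(\ref{tail}) arise from the average over targets. The exponent
$\gamma$ is the fractal dimension $\ln(f+1)/\ln3$ minus the dimension
$\ln(f-1)/\ln3$ of the set of tips. The period is set by the length factor $3$,
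rather than by the time factor $b$.

\section{Bounds for the distribution of GFPT in trees}

Equation~(\ref{old}) says that the star is the fastest tree on average and the
chain the slowest. It is natural to ask whether they are extremal at every
time. Taken literally, both statements are false. For $N=4$, direct enumeration
gives $S(3)=7/16$ on the chain and $S(3)=4/9$ on the star. Also,
\begin{equation}
S(2)=1-\frac{2}{N-1}+\frac{2}{N(N-1)}\sum_{\text{edges }uv}\frac1{\deg u\,\deg v}.
\end{equation}
The sum equals $11/4$ for the chain with ten nodes, but $25/9$ for two
five-node chains whose midpoints are joined by an edge. We will show that both
statements hold up to errors that vanish as $N\to\infty$. Throughout, the tree
has $N\ge3$ nodes and $n=N-1$ edges.

We start with the lower bound. Let the walk begin in the stationary
distribution $\pi_v=\deg v/(2n)$. Let $R_t$ be the number of distinct nodes
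visited up to time $t$, and let $p_t$ be the probability that step $t$ reaches
a new node. Reversing time, we have
\begin{equation}\label{pt}
p_t=\sum_y\Pr\nolimits_\pi(y\text{ is first reached at time }t)
=\frac1{2n}\sum_{(u,y)}\Pr(T_{uy}\ge t),
\end{equation}
where the last sum runs over directed edges. Each of these $T_{uy}$ is odd, and
it equals $1$ with probability $1/\deg u$. Therefore
\begin{equation}\label{inv}
p_1=1,\qquad p_{2j}=p_{2j+1},\qquad p_3=\frac{n-1}{2n},\qquad\sum_{t\ge1}p_t=n.
\end{equation}
These relations are the same for all trees of order $N$.

We now use the spectral representation of hitting times from
stationarity~\cite{AlFi}. The walk killed at $y$ is reversible, so the
probability of avoiding $y$ up to time $t$ is $\int x^t\nu_y(dx)$ for a
positive measure $\nu_y$ on $(-1,1)$. Thus
$p_t=\sum_y\int x^{t-1}(1-x)\nu_y(dx)$. Setting $\xi=x^2$, we get
$p_{2j+3}=p_3\int\xi^j\rho(d\xi)$ for a probability measure $\rho$ on $[0,1)$.
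By Eq.~(\ref{inv}), the variable $w=1/(1-\xi)$ has mean $n$ under $\rho$, and
\begin{equation}
\langle R_{2j+1}\rangle=2+\frac{n-1}{n}\int w\,[1-(1-1/w)^j]\,d\rho.
\end{equation}
The integrand has second derivative $-j(j-1)w^{-3}(1-1/w)^{j-2}\le0$ for $w>1$.
Jensen's inequality gives
\begin{equation}\label{range}
\langle R_{2j+1}\rangle\le N-n\,(1-1/n)^{j+1},\qquad j\ge0.
\end{equation}
Equality holds for the star, where the walker makes $j+1$ independent draws of
a leaf. Since $\langle R_{2j}\rangle$ is the average of
$\langle R_{2j-1}\rangle$ and $\langle R_{2j+1}\rangle$, the star maximizes the
mean range of the stationary walk at every time.

To return to the GFPT, fix the target $y$. A uniform source $x\ne y$ is the
endpoint farther from $y$ of a uniform edge. A stationary source is a random
endpoint of a uniform edge. A walk from the farther endpoint must pass through
the nearer one, so $S(t)\ge1-\langle R_t\rangle/N$. On the star, every target
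is avoided up to time $t$ with probability at most
$(1-1/n)^{\lfloor t/2\rfloor}$. Combining these facts with Eq.~(\ref{range})
and $S(2j)\ge S(2j+1)$, we obtain for every tree and every $t\ge0$
\begin{equation}\label{lower}
S(t)\ge\Big(1-\frac2N\Big)\Big(1-\frac1{N-1}\Big)^{\lfloor t/2\rfloor}
\ge\Big(1-\frac2N\Big)S_{\rm star}(t).
\end{equation}
In particular, every moment of $T$ is at least $1-2/N$ times its value on the
star.

For the upper bound we first solve the continuous problem. Let $\Gamma$ be a
finite tree whose edges are segments of total length $\ell$. Consider Brownian
motion on $\Gamma$, with generator $\frac12d^2/dx^2$ and Kirchhoff conditions
at the nodes. Let $T_\Gamma$ be the FPT between two independent points, each
uniform with respect to length. Put $k=\sqrt s$ and
$\Phi(s)=s\ell^2\langle e^{-sT_\Gamma/2}\rangle$.

For a subtree $B$ hanging from a point $v$, the function
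$h(x)=\langle e^{-sT_{xv}/2}\rangle$ solves $h''=sh$ on $B$. We call
$m=s\int_Bh$, which is the flux of $h$ at $v$, the \emph{admittance} of $B$.
Admittances of subtrees hanging from the same point add. If the root is moved
away from $B$ along a segment of length $r$, the admittance becomes
$U'(r)/U(r)$, where
\begin{equation}\label{U}
U(r)=\cosh kr+(m/k)\sinh kr.
\end{equation}
A single segment thus has admittance $s\,t_r$, with $t_r=\tanh(kr)/k$. If
$m_\pm(y)$ are the admittances of the two sides of $y$, then
\begin{equation}\label{Phi}
\Phi(s)=\int_\Gamma[m_+(y)+m_-(y)]\,dy.
\end{equation}
By Eq.~(\ref{U}), each direction of an edge of length $r$ contributes
$\ln U(r)$ to this integral.

We need some standard facts~\cite{SSV}. A Stieltjes function has the form
$c+\int\nu(dz)/(s+z)$, where $c\ge0$ and $\nu$ is a positive measure on
$[0,\infty)$. Positive linear combinations of Stieltjes functions are
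Stieltjes. If $\phi\not\equiv0$ is Stieltjes, so is $1/[s\phi(s)]$. Every
Stieltjes function is completely monotone, meaning that it is the Laplace
transform of a positive measure. Products and positive mixtures of completely
monotone functions are completely monotone.

Expansion in the eigenfunctions of $-d^2/dx^2$ on $B$ that vanish at $v$ gives
$m/s=\sum_jc_j\lambda_j/(s+\lambda_j)$, with eigenvalues $\lambda_j>0$ and
weights $c_j\ge0$. Hence $m/s$, $1/m$, $t_r$ and $\coth(kr)/k$ are all
Stieltjes functions.

If $\Gamma$ is not an interval, it has a branch point $o$ carrying two pendant
segments, of lengths $p$ and $q$ say. Let $B$ be the rest of the tree, with
admittance $m$ at $o$. We apply a move that is familiar from extremal problems
on trees~\cite{Cs10}: replace the two segments by one of length $p+q$. Call the
new tree $\tilde\Gamma$. Define
\begin{equation}
u_p=\frac1{k\coth kp+k\tanh kq},\qquad u_q=\frac1{k\coth kq+k\tanh kp}.
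\end{equation}
Both are Stieltjes functions, and $u_p+u_q=t_{p+q}$. By Eq.~(\ref{U}), the two
segments contribute $2\ln\cosh k(p+q)+\ln(1+mu_p)+\ln(1+mu_q)$ to $\Phi$. The
merged segment contributes $2\ln\cosh k(p+q)+\ln(1+mu_p+mu_q)$ to $\tilde\Phi$.
The difference is
\begin{equation}\label{legs}
\ln\frac{(1+mu_p)(1+mu_q)}{1+mu_p+mu_q}
=s^2u_pu_q\int_0^1\!\!\int_0^1
\frac{d\theta_1\,d\theta_2}{[s\,(1/m+\theta_1u_p+\theta_2u_q)]^2}.
\end{equation}
The integrand is the square of a Stieltjes function. So the right-hand side is
$s^2$ times a completely monotone function.

For a target $y\in B$, only the admittance of the side containing $o$ changes.
Let $h_y$ and $\tilde h_y$ be the values of $\langle e^{-sT_{oy}/2}\rangle$ in
the two trees. Apply Green's identity to the two solutions on the part of $B$
that lies on this side of $y$. They obey the same conditions everywhere except
at $o$. The admittance at $y$ in $\Gamma$ therefore exceeds that in
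$\tilde\Gamma$ by
\begin{equation}\label{rest}
s\,(t_p+t_q-t_{p+q})\,h_y\tilde h_y=s^2\,t_pt_qt_{p+q}\,h_y\tilde h_y.
\end{equation}
This too is $s^2$ times a completely monotone function. Adding
Eq.~(\ref{legs}) to the integral of Eq.~(\ref{rest}) over $B$, we conclude that
\begin{equation}
\int_0^\infty e^{-st/2}\,[\Pr(T_{\tilde\Gamma}>t)-\Pr(T_\Gamma>t)]\,dt
=\frac{2(\Phi-\tilde\Phi)}{s^2\ell^2}
\end{equation}
is completely monotone. By uniqueness of Laplace transforms and right
continuity, the bracket is nonnegative for every $t$.

Each move removes one leaf, so finitely many moves turn $\Gamma$ into an
interval. For the interval, $\Phi=2\ln\cosh k\ell$, and the FPT is distributed
as $\ell^2\Theta_2$ by Eq.~(\ref{law}). We have proved that for every $\Gamma$
and every $t\ge0$,
\begin{equation}\label{cable}
\Pr(T_\Gamma>t)\le\Pr(\ell^2\Theta_2>t),\qquad\text{where}\quad
\langle e^{-s\Theta_2}\rangle=\frac{\ln\cosh\sqrt{2s}}{s}.
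\end{equation}

We now transfer Eq.~(\ref{cable}) to the discrete walk. Give every edge unit
length, so that $\ell=n$. The successive nodes visited by the Brownian motion
form a simple random walk. The durations of its steps are independent of the
walk and of each other, with mean $1$ and variance $2/3$. Let $T'$ be the
Brownian FPT between the two random nodes. Then
$\langle(T'-T)^2\rangle=\frac23\langle T\rangle$, and Eq.~(\ref{old}) gives
$\langle|T'-T|\rangle\le N/2$.

If source and target are not adjacent, choose uniform points on the first and
on the last edge of the path between them. Let $T''$ be the time between the
first visits to these two points. If source and target are adjacent, which has
probability $2/N$, set $T''=0$. Crossing an edge takes a mean time of less than
$2n$, so $T''\le T'$ and $\langle T'-T''\rangle\le4n$. Altogether,
\begin{equation}\label{couple}
\langle|T-T''|\rangle\le5N.
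\end{equation}
Taking the first and last edges is a bijection from ordered pairs of
nonadjacent distinct nodes to ordered pairs of distinct edges. Two independent
uniform points lie on distinct edges with probability $1-1/n$, which exceeds
$1-2/N$. Hence $\Pr(T''>t)\le\Pr(T_\Gamma>t)$. Equations~(\ref{cable})
and~(\ref{couple}), with Markov's inequality, now give for any $\varepsilon>0$
\begin{equation}
S(t)\le\Pr(\Theta_2>t/N^2-\varepsilon)+\frac5{\varepsilon N}.
\end{equation}
As a mixture of exponentials, $\Theta_2$ has a decreasing density. Any interval
of length $\varepsilon$ therefore has probability at most
$\Pr(\Theta_2\le\varepsilon)\le e\langle e^{-\Theta_2/\varepsilon}\rangle\le e\sqrt{2\varepsilon}$.
Taking $\varepsilon=N^{-2/3}$, we obtain for every tree and every $t\ge0$
\begin{equation}\label{upper}
S(t)\le\Pr(\Theta_2>t/N^2)+9N^{-1/3}\le S_{\rm chain}(t)+O(N^{-1/3}).
\end{equation}
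For the last inequality, note that on the chain the law of $T''$ is within
$O(1/N)$ of that of $n^2\Theta_2$ in total variation. The same estimates then
apply in the opposite direction. Equations~(\ref{lower}) and~(\ref{upper}) are
our second main result.

Finally, we check that Eq.~(\ref{old}) is contained in the exact inequalities
above. If an edge $e$ has $n_e$ nodes on one side, the mean time to cross it
from that side is $2n_e-1$. Summing over edges gives
$\langle T\rangle=(2/N)\sum_en_e(N-n_e)$, and likewise
\begin{equation}
\sum_{t\ge0}\Big(1-\frac{\langle R_t\rangle}N\Big)=\frac{N-2}{N-1}\langle T\rangle+\frac12,
\qquad
\langle T_\Gamma\rangle=\frac N{N-1}\langle T\rangle-N+\frac13.
\end{equation}
Both expressions increase with $\langle T\rangle$. Summing the range inequality
over time thus gives the lower bound in Eq.~(\ref{old}), and integrating
Eq.~(\ref{cable}) gives the upper bound.

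\section{Conclusions}

We have determined the limit law of the GFPT on the Vicsek fractals and its
exact tail. By decimating the diagonal of the resolvent we identified the
slowest targets, and the distribution of the other targets around them produces
the factor $\tau^{-\gamma}H(\beta\tau)$ in front of the exponential decay. This
result takes the limit of large generation first, and we have not described the
crossover at very long times on a fixed finite fractal.

For general trees, we have shown that the star and the linear chain bound the
survival probability at all times, up to errors that vanish with the size and
cannot be dropped altogether. The star is exactly extremal for the stationary
discrete walk, and the chain is exactly extremal for continuous diffusion. We
do not know whether the chain is also exactly extremal for the stationary
discrete walk, or what the optimal error in Eq.~(\ref{upper}) is.

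\end{document}
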